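# Which finite groups are derived quotients of 3-manifold groups?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavendish found a necessary condition for a finite group to be a derived quotient $\Gamma/\Gamma^{(n)}$ of a closed orientable 3-manifold group. We give necessary and sufficient conditions, for every $n$, and show that they are decidable. They are a duality condition, a parity condition, and the vanishing of an element of a class group. The last obstruction cannot be detected at any finite set of primes. We also answer Cavendish's question on linking pairings.

## 1. Introduction

Manifolds are closed, connected, oriented and 3-dimensional unless stated otherwise, and $\Gamma=\pi_1M$. Unspecified coefficients are integral.

### Previous results

Building on Reznikov [Re], Cavendish [Ca] proved the following. If $f:\Gamma\to G$ is onto a finite group and $\ker f\subseteq\Gamma^{(2)}$, then the cup product on $H^2(G)$ has cyclic image and is isomorphic to the linking pairing of $M$. Adem and Hambleton [AH] obtained further cohomological restrictions on free actions on rational homology spheres. These are necessary conditions.

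On the existence side, every finite group acts freely on a rational homology sphere [CL]. Every rational representation of a finite group is the first rational homology of a manifold on which the group acts [BP]. An integral version is asked for in [AKMR].

The strongest existence theorem I know is that of Sawin and Wood [SW]. They determine when a 3-manifold group can have one given finite quotient while avoiding finitely many others. This controls finitely many primes, whereas $\Gamma/\Gamma^{(n)}\cong G$ is a condition at all primes. We shall see that the two problems have different answers.

### New results

Fix a finite group $G$ and a normal subgroup $N$, and put $Q=G/N$. A *marked manifold* is a manifold $M$ with an epimorphism $f:\Gamma\to G$. Its *class* is $f_*[M]\in H_3(G)$. Let $M_H$ be the cover corresponding to $f^{-1}(H)$, let $Y=M_N$, and define the $\mathbb ZQ$-module
$$K(M)=\ker\big(H_1(Y)\to H_1(N)\big).$$
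This is the image of $\ker f$ in $H_1(Y)$. Call $M$ *rational* if $K(M)$ is finite, and *exact* if $K(M)=0$.

**Lemma 1.** *If $N=G^{(n-1)}$, then $M$ is exact if and only if $\ker f\subseteq\Gamma^{(n)}$. If also $G^{(n)}=1$, this says that $f$ induces $\Gamma/\Gamma^{(n)}\cong G$.*

*Proof.* Put $\Pi=f^{-1}(N)=\Gamma^{(n-1)}\ker f$. Exactness means $\ker f\subseteq\Pi'$. If this holds, $\Pi/\Gamma^{(n-1)}$ is perfect and solvable, so $\Pi=\Gamma^{(n-1)}$. The converse is clear. ∎

A finite simple $\mathbb ZQ$-module $V$, with endomorphism field $\kappa$, is *symplectic* if it has a nondegenerate invariant alternating $\kappa$-bilinear form. For $\tau\in H_3(G)$, let $\tau_H\in H_3(H)$ denote its transfer. Consider three conditions.

* **(D)** For all $N\le H\le G$, cap product with $\tau_H$ is an isomorphism $H^2(H)\to H_1(H)$.
* **(P)** For every symplectic $V$, the number $\dim_\kappa\operatorname{Hom}_Q(K(M),V)$ is even, where $M$ is a rational marked manifold of class $\tau$.
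* **(C)** The element $c(\tau)\in\mathcal C(Q)$ defined in §5 vanishes.

A rational $M$ always exists. Given (D), the parities in (P) do not depend on $M$, and in odd characteristic (P) just says that $\dim_\kappa H^1(G,V)$ is even. The group $\mathcal C(Q)$ is a finite quotient of a product of ray class groups of real abelian fields. The element $c(\tau)$ is defined whenever (D) and (P) hold.

**Theorem A.** *A class $\tau\in H_3(G)$ is the class of an exact marked manifold if and only if it satisfies (D), (P) and (C).*

*It satisfies (D) and (P) if and only if, for every finite set $\Sigma$ of primes, it is the class of a rational $M$ with $|K(M)|$ prime to $\Sigma$.*

For $N=G'$ this determines exactly which groups satisfy the hypothesis of Cavendish's theorem. For $G^{(n)}=1$ and $N=G^{(n-1)}$ it classifies the finite $n$-th derived quotients. The next theorem makes the classification concrete.

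**Theorem B.**

1. *If $Q$ is abelian, then (P) is vacuous and $\mathcal C(Q)$ is the Picard group of the subring $\mathbb Z[g+g^{-1}:g\in Q]$ of $\mathbb ZQ$.*
2. *A finite metabelian group $G$ with $G/G'\cong(\mathbb Z/2)^2$ is some $\Gamma/\Gamma^{(2)}$ if and only if its Sylow 2-subgroups are generalized quaternion (including $Q_8$).*
3. *Let $p$ be an odd prime, $\zeta=e^{2\pi i/p}$ and $\mathfrak o=\mathbb Z[\zeta+\zeta^{-1}]$. A finite metabelian group $G$ with $G/G'\cong\mathbb Z/p$ has a class satisfying (D) and (P), for $N=G'$, if and only if*
$$G\cong(A^+\otimes_{\mathfrak o}\mathbb Z[\zeta])\rtimes\langle\zeta\rangle$$
*for a finite $\mathfrak o$-module $A^+$ of order prime to $p$. It is some $\Gamma/\Gamma^{(2)}$ if and only if, in addition, the Fitting ideal of $A^+$ is principal.*
4. *There is an algorithm deciding whether a given finite group is some $\Gamma/\Gamma^{(n)}$, for given $n$. There is also an algorithm deciding whether a given finite $\mathbb ZQ$-module is $H_1$ of a manifold with a free orientation-preserving $Q$-action.*

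The "only if" part of (2) is Reznikov's theorem [Re; see Ca, §1]. Part (3) may be compared with Davis's work on cyclic branched covers [Da].

**Example.** The field $\mathbb Q(\sqrt{229})$ has class number 3, and $\mathbb Q(\zeta+\zeta^{-1})$ is totally ramified over it when $p=229$. So $\mathfrak o$ has a nonprincipal prime $\mathfrak q\nmid 229$. The group $G$ in (3) with $A^+=\mathfrak o/\mathfrak q$ is not of the form $\Gamma/\Gamma^{(2)}$.

Nevertheless, for every finite $\Sigma$ containing the primes dividing $|G|$, it is the largest finite metabelian $\Sigma$-quotient of some $\Gamma$. To see this, take $|K(M)|$ prime to $\Sigma$, and apply the proof of Lemma 1 to the finite $\Sigma$-quotients through which $f$ factors.

**Theorem C.** *Suppose $G=\Gamma/\Gamma^{(n)}$ is finite of derived length $n\ge1$, and let $r>n$. There is a manifold with the same linking pairing as $M$, whose $n$-th derived quotient is $G$ and whose $r$-th derived quotient is finite of derived length $r$.*

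Every nondegenerate symmetric pairing on a finite abelian group is the linking pairing of a rational homology sphere [KK]. By Theorem C, the maximal abelian cover can be required to have $b_1=0$. (For the trivial group, use $S^3$.) This answers Question 2 of [Ca].

Question 1 of [Ca] asks whether the derived series stabilizes when all derived quotients are finite. I do not settle that question. Theorem C shows that every finite initial segment which has not stabilized can be prolonged.

All manifolds in these existence statements may be taken hyperbolic. Indeed, every $M$ is $\mathbb Z[\pi_1M]$-homology cobordant to a hyperbolic manifold [AKMR], and such a cobordism preserves the class and $K(M)$.

The method follows the pattern of odd-dimensional surgery theory and the space form problem, which is the case $N=1$; compare [Pa]. Parity obstructions of this kind are due to Lee [Le] and Sawin–Wood. Modifying equivariant linking matrices by clasps is a device of Levine and Rolfsen. The passage from local to global uses strong approximation on a homogeneous space, in the manner of [BR].

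## 2. Surgery

A *link* in a marked manifold means a framed oriented link $L$ whose components lie in $\ker f$. Write $\mu$ for meridians and $\ell$ for framing longitudes. The map $M\to BG$ can be made constant near $L$, so every Dehn surgery on $L$ gives a marked manifold of the same class. Let $M_L$ be the result of surgery along the framings.

Successive surgeries can be combined into one, by general position. Surgery on $L$ is undone by surgery on the link $L^\circ$ of its 0-framed meridians.

**Lemma 2.**

(a) *Two marked manifolds of the same class differ by surgery on a link.*

(b) *Suppose the lifts of $L$ span $H_1(Y;\mathbb Q)$. For all but finitely many $[a:b]\in\mathbb P^1(\mathbb Q)$, surgery with slope $a\mu+b\ell$ on every component gives a rational marked manifold.*

(c) *Every $\tau\in H_3(G)$ is the class of a rational marked manifold.*

*Proof.* (a) Since $\Omega_3^{SO}(BG)=H_3(G)$, there is a connected cobordism over $BG$. Decompose it into 1-, 2- and 3-handles. As $f$ is onto, we may slide the feet of the 1-handles until the new free generators map trivially to $G$. The marked manifold above the 1-handles is then also obtained by surgery on a 0-framed unlink. Treat the 3-handles in the same way from the other end. The 2-handles are attached along a link in our sense.

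(b) Let $X$ be the exterior of the preimage of $L$ in $Y$. The map $H_1(\partial X;\mathbb C)\to H_1(X;\mathbb C)$ is onto. Its kernel $\mathcal L$ is a Lagrangian stable under complex conjugation. The filling of $X$ has $b_1=0$ exactly when $\mathcal L$ is transverse to the span of all the lifted classes $a\mu_j+b\ell_j$.

This condition is the nonvanishing of a homogeneous polynomial in $(a,b)$. The polynomial is nonzero at $(i,1)$: if $v=\sum c_j(i\mu_j+\ell_j)\in\mathcal L$, then $0=v\cdot\bar v=\pm2i\sum|c_j|^2$.

(c) Represent $\tau$ by a connected manifold, and add summands $S^1\times S^2$ to make $f$ onto. Choose $L$ whose lifts generate $K(M)$, and apply (b). ∎

Put $R=\mathbb ZQ$. A subscript $p$ on a ring or module denotes tensor product with $\mathbb Z_p$. Let $*$ denote the involution $g\mapsto g^{-1}$, combined with transposition on matrices. Define
$$\mathcal S_m(R)=\{T+T^*+\Delta:\ T\in M_m(R),\ \Delta\text{ diagonal with entries in }\mathbb Z\},$$
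and $\mathcal S_m(R_p)=\mathcal S_m(R)\otimes\mathbb Z_p$. These consist of the Hermitian matrices whose diagonal entries have even coefficient at each element of order two. They are stable under $S\mapsto TST^*$, because $tt^*\in\mathcal S_1(R)$ for $t\in R$. Hence they contain the inverses of their invertible elements.

Now let $M$ be rational, put $K=K(M)$, and let $L$ have $m$ components. Choose lifts $\tilde L_i\subset Y$, with classes $x_i\in K$. Set
$$P=\{a\in R^m:\textstyle\sum a_ix_i=0\},\qquad \Lambda_{ij}=\sum_{g\in Q}\operatorname{lk}(\tilde L_i,g\tilde L_j)\,g\in\mathbb QQ .$$
Here $R^m$ consists of row vectors, and self-linking is defined by the framing. The *matrix* $\Lambda$ of $L$ is Hermitian. Say that $L$ *generates* if the $x_i$ generate $K$. Say that $L$ is *$p$-exact* if $K(M_L)$ is finite of order prime to $p$.

**Lemma 3.**

(a) *Crossing changes and reframing can add any element of $\mathcal S_m(R)$ to $\Lambda$, without changing the $x_i$.*

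(b) *We have $P\Lambda\subseteq R^m$, and there is an exact sequence*
$$0\to R^m/P\Lambda\to K(M_L)\to K/\textstyle\sum Rx_i\to0 .$$
*In particular, $M_L$ is rational if and only if $\Lambda$ is invertible over $\mathbb QQ$.*

(c) *If the rows of $B\in M_m(R)$ lie in $P$, then $B\Lambda B^*\in\mathcal S_m(R)$. The same holds over $R_p$.*

(d) *If $K_p=0$ and $L$ is $p$-exact, then $\Lambda\in\mathcal S_m(R_p)\cap GL_m(R_p)$.*

*Proof.* (a) Push a finger from the $i$-th component along a path representing $g$, and clasp it with the $j$-th. Up to an integral change of framing, this adds $\pm(gE_{ij}+g^{-1}E_{ji})$, with either sign. The case $i=j$ is allowed.

(b) Since $H_2(Y)=0$, there is an exact sequence $0\to R^m\to H_1(X)\to H_1(Y)\to0$, in which $R^m$ has the meridians as basis. Rationally, $\ell_i=\sum_j\Lambda_{ij}\mu_j$. Thus $\sum a_i\ell_i$ lies in $R^m$ exactly when $a\in P$, and it then equals $a\Lambda$. Now divide by the longitudes.

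(c) By (b), $B\Lambda B^*$ is integral and Hermitian. Let $a\in P$, and let $g$ have order two. Represent $\sum a_i\tilde L_i$ by a union $\gamma$ of lifts of distinct framing parallels, so that $\gamma\cap g\gamma=\emptyset$. The coefficient of $g$ in $a\Lambda a^*$ is $\operatorname{lk}(\gamma,g\gamma)$.

Choose a Seifert surface $\Theta$ for $\gamma$ transverse to $g\Theta$, which is possible because $g$ acts freely. The compact 1-manifold $(\Theta\cap g\Theta)/g$ has $|\Theta\cap g\gamma|$ boundary points. So the linking number is even. The statement over $R_p$ follows by continuity.

(d) Here $P_p=R_p^m$. Apply (b), and (c) with $B=I$. ∎

## 3. The duality condition

Let $M$ be rational of class $\tau$. For $N\le H\le G$, the manifold $M_H$ is a rational homology sphere. Put $K[H]=\ker(H_1(M_H)\to H_1(H))$. This is the image of $\ker f$, so it is a quotient of $K$. Cap product with $\tau_H$ is the composite
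$$H^2(H)\xrightarrow{f^*}H^2(M_H)\cong H_1(M_H)\xrightarrow{f_*}H_1(H).\tag{1}$$
The first map is the Pontryagin dual of the last. It is therefore injective, and its image corresponds to the orthogonal complement $K[H]^\perp$ under the linking pairing. Thus (D) says that
$$H_1(M_H)=K[H]\oplus K[H]^\perp\quad\text{for all }H.\tag{2}$$

**Lemma 4.** *If (D) holds, then $K$ is cohomologically trivial. If moreover $L$ generates, then $P_p\cong R_p^m$ for every $p$.*

*Proof.* Let $N\le J\lhd H$ with $H/J$ cyclic. Since $H_2(H/J)=0$, the five-term sequences identify $K[H]$ with the kernel of the map of coinvariants $H_1(M_J)_{H/J}\to H_1(J)_{H/J}$. The splitting (2) for $J$ is equivariant, so this kernel is $K[J]_{H/J}$.

Now let $H/N$ be a Sylow subgroup of $Q$. By induction along a normal series with cyclic quotients, the covering projection induces an isomorphism $K_{H/N}\to K[H]$.

The transfer maps $K[H]$ into $K$, by naturality. It is adjoint to the projection under the linking pairings, which are nondegenerate on $K$ and $K[H]$ by (2). So the transfer is an isomorphism $K[H]\to K^{H/N}$.

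The composite $K_{H/N}\to K^{H/N}$ is the norm map. Hence $\hat H^{-1}(H/N,K)=\hat H^0(H/N,K)=0$. By the theorems of Nakayama and Rim [Br, VI.8], $K$ is cohomologically trivial and the lattice $P$ is projective.

Projective $R_p$-modules are determined by their rational characters [Se, §16.1], and $P$ has finite index in $R^m$. So $P_p\cong R_p^m$. ∎

## 4. The problem at one prime

**Proposition 5.** *Assume (D).*

(a) *The parities in (P) depend only on $\tau$.*

(b) *Assume also (P), and let $L$ generate. For each $p$, the set*
$$\Omega_p=\{\Lambda'\in\Lambda+\mathcal S_m(R_p):\ P_p\Lambda'=R_p^m\}$$
*is a nonempty open set of Hermitian matrices over $\mathbb Q_pQ$.*

*Proof.* Let $L$ generate. By Lemma 4, $P_p=R_p^mB$ for a square matrix $B$. Put $C=B\Lambda\in M_m(R_p)$. By Lemma 3,
$$K_p=R_p^m/R_p^mB,\qquad K(M_L)_p=R_p^m/R_p^mC,\qquad BC^*=CB^*\in\mathcal S_m(R_p).$$
For (b) we need $S\in\mathcal S_m(R_p)$ such that $C+BS$ is invertible. This condition is open, and it can be checked modulo the Jacobson radical.

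*Step 1: the matrix $(B\ \ C)$ has a right inverse.* Suppose $v\in(\mathbb Q_pQ)^m$ and both $a=vB$ and $a\Lambda=vC$ are integral. Then $\sum a_ix_i\in K_p$ is orthogonal to every $gx_j$ under the linking pairing. By (2) it is zero. So $a\in P_p$, and $v$ is integral.

Thus the injection $(B\ \ C):R_p^m\to R_p^{2m}$ has torsion-free cokernel. Its $\mathbb Z_p$-dual is a surjection onto a free $R_p$-module, so it splits.

*Step 2: reduction modulo the radical.* Let $V$ be a simple $R_p$-module and $\kappa=\operatorname{End}V$. If $V$ is not isomorphic to $V^\vee=\operatorname{Hom}(V,\mathbb F_p)$, replace $V$ by $V\oplus V^\vee$, and replace $\kappa$ by $\kappa\times\kappa$ with the exchange involution. Then $R_p/\mathrm{rad}$ is the product of the rings $\operatorname{End}_\kappa V$.

On each factor, $*$ is the adjoint for a nondegenerate invariant form $\beta$ on $V$. There are three types:

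* Hermitian, for a nontrivial involution of $\kappa$;
* alternating, which is the symplectic case;
* symmetric but not alternating.

For $p=2$ the third type occurs only for the trivial module. Indeed, $v\mapsto\beta(v,v)$ is then additive, invariant and nonzero, hence injective.

Extend $\beta$ to the space $W=V^m$ of column vectors. As $S$ runs through $\mathcal S_m(R_p)$, the form $\beta(S\,\cdot,\cdot)$ runs through exactly the Hermitian, the alternating, or the symmetric forms on $W$, according to the type. Moreover these forms can be prescribed independently for different $V$. To see this, note that the matrices $T+T^*$ give all such forms, except for the trivial module when $p=2$. Choose $\Delta$ to deal with that module, and then choose $T$ factor by factor.

*Step 3: a rank computation.* On $W_1=B^*W$ define
$$\varphi(B^*u,B^*v)=\beta(C^*u,B^*v)=\beta(B^*u,C^*v).$$
The two expressions show that $\varphi$ is well defined. Since $BC^*\in\mathcal S_m(R_p)$, it is Hermitian, alternating or symmetric according to the type of $\beta$.

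By Step 1, $\ker B^*\cap\ker C^*=0$ on $W$. So $C^*$ injects $\ker B^*$ into $W_1^\perp$, and counting dimensions gives
$$C^*(\ker B^*)=W_1^\perp.\tag{3}$$
If $\kappa$ is a product of two fields, let $(w_1,w_2)$ be the dimensions of the two parts of $W_1$. The injection then gives both $w_1\ge w_2$ and $w_2\ge w_1$. So (3) holds in this case too, and $W_1$ is free over $\kappa$.

The map $B^*$ injects $\ker C^*$ into the radical of $\varphi$, and it is onto that radical. Indeed, if $B^*u$ lies in the radical, then $C^*u\in W_1^\perp$. By (3) we can alter $u$ by an element of $\ker B^*$ so that $C^*u=0$. Hence
$$\ker C^*\cong\operatorname{rad}\varphi.\tag{4}$$

*Proof of (a).* For symplectic $V$, the spaces $\operatorname{Hom}_Q(K,V)$ and $\operatorname{Hom}_Q(K(M_L),V)$ are the kernels of $B$ and $C$ on $W$. As $\varphi$ is alternating and $\dim W$ is even, (4) gives
$$\dim\ker C\equiv\dim W_1\equiv\dim\ker B\pmod 2.$$
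Every marked manifold of class $\tau$ is some $M_L$, by Lemma 2. We may assume that $L$ generates, by adding suitable knots together with their 0-framed meridians. This proves (a).

*Proof of (b).* Replacing $C$ by $C+BS$ adds to $\varphi$ the restriction of $\beta(S\,\cdot,\cdot)$. By Step 2 we can make all the forms $\varphi$ nondegenerate at once, provided $\dim W_1$ is even in each alternating case. This is what (P) says. By (4), $C+BS$ is then invertible. ∎

Since $\mathcal S_m(R)$ is dense in $\prod_{p\in\Sigma}\mathcal S_m(R_p)$, Lemma 3 gives the following.

**Corollary 6.** *If (D) and (P) hold, then for every finite set $\Sigma$ of primes, $M$ contains a generating link that is $p$-exact for all $p\in\Sigma$.*

**Remark.** Assume (D). Then $H_1(Y)\cong H_1(N)\oplus K$ and $H^2(Q,K)=0$. Comparing the inflation–restriction sequences of $\Gamma$ and $G$ over $Q$ gives
$$\dim H^1(\Gamma,V)=\dim H^1(G,V)+\dim\operatorname{Hom}_Q(K,V).$$
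For symplectic $V$ of odd characteristic, the left side is even [SW, Theorem 1.1(3)]. This gives the reformulation of (P) stated in §1.

## 5. The class group obstruction

Write $\mathbb QQ=\prod A_i$ with $A_i$ simple. The involution is positive, so it preserves each $A_i$. Let $F_i$ be the fixed field of $*$ in the centre of $A_i$; it is a real abelian field. Put $F=\prod F_i$, with ring of integers $\mathcal O$.

The involution on $A_i$ is orthogonal, unitary or symplectic. By positivity, the completions of $A_i$ at the infinite places of $F_i$ are matrix algebras over $\mathbb R$, $\mathbb C$ or $\mathbb H$ respectively.

For a Hermitian matrix $\Lambda$ over $\mathbb QQ$, define $\operatorname{Det}\Lambda\in F$ factor by factor. In the orthogonal and unitary cases use the reduced norm $\operatorname{Nrd}$. In the symplectic case use the Pfaffian norm, which is the polynomial square root of $\operatorname{Nrd}$ on Hermitian matrices taking the value 1 at $I$ [KMRT, §2]. The same definition applies over $\mathbb Q_p$.

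The function $\operatorname{Det}$ is multiplicative on block sums. It satisfies $\operatorname{Det}(T\Lambda T^*)=\operatorname{Det}(TT^*)\operatorname{Det}\Lambda$, and $\operatorname{Det}(TT^*)=1$ if $\operatorname{Nrd}T=1$. Define
$$U_p=\{\operatorname{Det}S:\ m\ge1,\ S\in\mathcal S_m(R_p)\cap GL_m(R_p)\}.$$
This is a subgroup of $\mathcal O_p^\times$, with the following two properties.

* **$U_p$ is open.** Since $|Q|\mathcal O\subseteq R$, it contains $\operatorname{Det}z$ for every $z\in1+2p|Q|\mathcal O_p$. On each factor, $\operatorname{Det}z$ is a fixed positive power of $z$.
* **If $p\nmid2|Q|$, then $U_p=\mathcal O_p^\times$, and $1\times1$ matrices give all values.** Here $R_p$ is a product of matrix rings over complete discrete valuation rings. The claim is clear for two factors exchanged by $*$. On a stable factor, $*$ is adjoint to a unimodular form. This form has an orthogonal summand of rank 1, or of rank 2 if it is alternating. The operator equal to $u$ on that summand and to 1 on its complement has $\operatorname{Det}=u$.

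Let $\mathbb A^\times_{F,\mathrm{fin}}$ be the group of finite ideles of $F$. By these two properties, the group
$$\mathcal C(Q)=\mathbb A_{F,\mathrm{fin}}^\times\Big/F^\times\prod_pU_p$$
is a quotient of a product of ray class groups, and so is finite.

Assume (D) and (P), and choose a rational $M$ of class $\tau$. For a link $L$, write $d_M(L)$ for $\operatorname{Det}$ of its matrix. For each $p$ choose a $p$-exact link $L(p)$, taking the empty link for almost all $p$. Define
$$c(\tau)=\big[(d_M(L(p)))_p\big]\in\mathcal C(Q).$$

**Proposition 7.** *The element $d_M(L(p))$ is independent of $L(p)$ modulo $U_p$, and $c(\tau)$ is independent of $M$.*

*Proof.* Let $L,L'$ be disjoint links with $M_L$ rational, and write the matrix of $L\cup L'$ in blocks. Eliminating the meridians of $L$ from the equations $\ell=\Lambda\mu$ shows that $L'$ has matrix $\Lambda_{22}-\Lambda_{21}\Lambda_{11}^{-1}\Lambda_{12}$ in $M_L$. Therefore
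$$d_M(L\cup L')=d_M(L)\,d_{M_L}(L').\tag{5}$$

Suppose $L$ and $L'$ are both $p$-exact. Since $M_{L\cup L^\circ}=M$, computing $d_M(L\cup L^\circ\cup L')$ in two ways gives
$$d_M(L)\,d_{M_L}(L^\circ\cup L')=d_M(L\cup L^\circ)\,d_M(L').$$
Surgery on $L^\circ\cup L'$ turns $M_L$ into $M_{L'}$. So the second factor on the left lies in $U_p$, by Lemma 3(d).

The matrix of $L\cup L^\circ$ is $\left(\begin{smallmatrix}\Lambda_{11}&I\\I&0\end{smallmatrix}\right)$. It is congruent to $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ by a unipotent matrix, so its $\operatorname{Det}$ also lies in $U_p$. This proves the first claim.

Any other rational manifold of class $\tau$ is some $M_{L_0}$. If $L(p)$ is $p$-exact in $M_{L_0}$, then $L_0\cup L(p)$ is $p$-exact in $M$. By (5), the two ideles differ, modulo $\prod U_p$, by $d_M(L_0)\in F^\times$. ∎

## 6. From local to global

We use the Hasse–Schilling–Maass theorem: the reduced norms of a central simple algebra over a number field are the elements that are positive at its ramified real places. In particular, $\operatorname{Nrd}$ is onto in the orthogonal and unitary cases.

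**Lemma 8.** *Every $d\in F^\times$ is $\operatorname{Det}$ of a Hermitian matrix over $\mathbb QQ$.*

*Proof.* The nonzero values of $\operatorname{Det}$ form a group, and we may treat each $A=A_i$ separately. In the symplectic case, $*$ is adjoint to a diagonal Hermitian form over a quaternion division algebra. Take the operator $\operatorname{diag}(d,1,\dots,1)$.

In the other two cases it suffices to find $x\in A$ with $\operatorname{Nrd}x=d$, and an invertible Hermitian $u$ such that $xu$ is Hermitian. For then $d=\operatorname{Det}(xu)/\operatorname{Det}u$. For fixed $x$, the Hermitian conditions are $F_i$-linear in $u$. So it is enough to find an invertible solution over the algebraic closure of $F_i$.

In the orthogonal case any $x$ of norm $d$ works. Indeed, by a theorem of Frobenius, for every square matrix $x$ there is an invertible symmetric $w$ with $xw$ symmetric.

In the unitary case $x$ becomes a pair of matrices over the algebraic closure, and $u$ exists if these are similar. They are similar if the reduced characteristic polynomial of $x$ is separable and lies in $F_i[t]$.

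Let $Z$ be the centre of $A$ and $r$ the degree of $A$. Because $A$ has a unitary involution, it ramifies only above places of $F_i$ that split in $Z$ [Sc, Ch. 10, §2]. Choose a nonempty finite set of split places containing these. Norms from $Z$ are values $\operatorname{Det}(TT^*)$. So, after multiplying $d$ by a norm, we may assume that $d$ is a uniformizer at each chosen place.

The polynomial $t^r+(-1)^rd$ is Eisenstein at these places. It therefore defines an extension of $Z$ of degree $r$ which splits $A$, and hence embeds in $A$. Take $x$ to be the image of a root. ∎

**Lemma 9.** *Let $m\ge3$, and let $\Lambda_1$ be a Hermitian $m\times m$ matrix over $\mathbb QQ$ with $\operatorname{Det}\Lambda_1=d\in F^\times$. For each $p$, let $\Omega_p$ be an open set of Hermitian $m\times m$ matrices over $\mathbb Q_pQ$, containing a matrix $\omega_p$ with $\operatorname{Det}\omega_p=d$. Suppose that for almost all $p$ it contains all Hermitian matrices in $GL_m(R_p)$. Then some Hermitian matrix over $\mathbb QQ$ lies in every $\Omega_p$.*

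*Proof.* We use three standard theorems [PR, Theorems 6.4, 6.20 and 7.12].

* A simply connected semisimple group over a $p$-adic field has trivial Galois $H^1$.
* Over a number field $k$, the map $\delta:H^1(k,\mathbf H)\to H^2(k,\boldsymbol\mu)$ is onto, for $\mathbf H$ semisimple with fundamental group $\boldsymbol\mu$.
* The rational points of a simply connected absolutely almost simple group over a number field are dense in its finite adelic points, provided the group is noncompact at infinity.

Let $\mathbf G$ be the $\mathbb Q$-group of matrices of reduced norm 1 in $M_m(\mathbb QQ)$. It acts on Hermitian matrices by congruence. We may take $\omega_p=\Lambda_1$ for almost all $p$. We first find a rational $\Lambda_2$ lying in the $\mathbf G(\mathbb Q_p)$-orbit of $\omega_p$ for every $p$.

Work with one factor $\mathbf G_i$, viewed as a group over $F_i$. Over the algebraic closure it is transitive on the Hermitian matrices with $\operatorname{Det}=d$. The stabilizer $\mathbf H$ of $\Lambda_1$ is a form of $SO$, $SL$ or $Sp$, in the orthogonal, unitary or symplectic case respectively. The orbits over a field $k$ correspond to $\ker(H^1(k,\mathbf H)\to H^1(k,\mathbf G_i))$.

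In the last two cases $\mathbf H$ is simply connected. There is then a single orbit at each finite place, and we take $\Lambda_2=\Lambda_1$.

In the orthogonal case $\mathbf H$ is semisimple with fundamental group $\boldsymbol\mu_2$, since $m\ge3$. The $\omega_p$ give classes $\xi_v\in H^1(F_{i,v},\mathbf H)$ at the finite places, almost all trivial. There is a class in $H^2(F_i,\boldsymbol\mu_2)=\operatorname{Br}(F_i)[2]$ with finite components $\delta\xi_v$, because the sum of the invariants can be corrected at a real place. Lift it to $\xi\in H^1(F_i,\mathbf H)$.

At each finite place $\delta$ is injective, by twisting and the first theorem above. So $\xi$ localizes to $\xi_v$. Finally, $H^1(F_i,\mathbf G_i)=F_i^\times/\operatorname{Nrd}A_i^\times$ is trivial. Hence $\xi$ comes from a matrix $\Lambda_2$ as required.

The sets $\{T\in\mathbf G(\mathbb Q_p):T\Lambda_2T^*\in\Omega_p\}$ are now open and nonempty. For almost all $p$ they contain $\mathbf G(\mathbb Q_p)\cap GL_m(R_p)$. Since $m\ge2$, strong approximation gives $T\in\mathbf G(\mathbb Q)$ lying in all of them. Take $T\Lambda_2T^*$. ∎

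**Proof of Theorem A.** Suppose $M$ is rational of class $\tau$ and $K(M)_p=0$. Then every $K[H]_p$ vanishes, so (1) is an isomorphism on $p$-parts. Also $\operatorname{Hom}_Q(K(M),V)=0$ for $V$ of characteristic $p$. Together with Proposition 5(a) and Corollary 6, this proves the second assertion.

It also shows that the class of an exact manifold satisfies (D) and (P). For an exact manifold every $L(p)$ may be taken empty, so (C) holds too.

Conversely, assume (D), (P) and (C). Choose a rational $M$ of class $\tau$ and a generating link $L$ with matrix $\Lambda$. For each $p$, Proposition 5 gives a matrix $\Lambda^{(p)}\in\Omega_p\cap(\Lambda+\mathcal S_m(R))$. By Lemma 3 it is the matrix of a $p$-exact link.

By (C) and Proposition 7, there is $d\in F^\times$ with $\operatorname{Det}\Lambda^{(p)}\in dU_p$ for all $p$. Choose $S^{(p)}\in\mathcal S_k(R_p)\cap GL_k(R_p)$ with
$$\operatorname{Det}(\Lambda^{(p)}\oplus S^{(p)})=d.$$
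Size 1 suffices for $p\nmid2|Q|$, and we may pad with identity blocks. So every sufficiently large $k$ works for all $p$ at once.

Add to $L$ a $k$-component unlink with framings 1 inside a ball. This replaces $P$ by $P\oplus R^k$ and $\Lambda$ by $\Lambda\oplus I$. The new set $\Omega_p$ contains $\Lambda^{(p)}\oplus S^{(p)}$. For $p\nmid2|K|$ it consists of all Hermitian matrices in $GL_{m+k}(R_p)$.

For large $k$, Lemmas 8 and 9 give a Hermitian matrix $\Lambda'$ over $\mathbb QQ$ lying in every $\Omega_p$. We then have
$$\Lambda'-(\Lambda\oplus I)\in\mathcal S_{m+k}(R),\qquad (P\oplus R^k)\Lambda'=R^{m+k},$$
because both statements hold at every prime. By Lemma 3(a), $\Lambda'$ is the matrix of a link $L'$ with the same classes $x_i$. By Lemma 3(b), $K(M_{L'})=0$. ∎

## 7. Proof of Theorem B

### Part (1)

Every simple module is one-dimensional over its endomorphism field, so none is symplectic. The ring $O=\mathbb Z[g+g^{-1}]$ equals $\mathcal S_1(R)$, and it is an order in $F$.

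Expand the determinant of $S\in\mathcal S_m(R_p)$. The terms of a permutation and of its inverse are conjugate under $*$. The term of a permutation equal to its inverse is a product of diagonal entries and elements $tt^*$. So $\det S\in O_p$. It follows that $U_p=O_p^\times$, and $\mathcal C(Q)$ is the idelic description of $\operatorname{Pic}O$. ∎

Two observations will be used in the next two parts. First, for abelian $Q$ and a generating $p$-exact link, the matrix $\Lambda^{-1}$ presents $K_p$. With Proposition 7 this gives
$$\operatorname{Fitt}(K_p)=d_M(L(p))^{-1}R_p.\tag{6}$$

Second, let $Q$ act on a finite abelian group $A$ of coprime order, preserving a nondegenerate symmetric $\mathbb Q/\mathbb Z$-valued pairing. Then
$$\text{cap product with some }\sigma\in H_3(A)^Q\text{ is an isomorphism }H^2(A)\to A.\tag{7}$$
Indeed, realize the pairing by a rational homology sphere [KK]. Cap product with its class in $H_3(A)$ is a $Q$-equivariant isomorphism. Averaging that class over $Q$ does not change this map.

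### Part (2)

Necessity is Reznikov's theorem, so we prove sufficiency. Here $F=\mathbb Q^4$, indexed by the characters $\chi$ of $Q$, and
$$\mathcal C(Q)=(\mathbb Z_2^\times)^4/\{\pm1\}^4(1+2R_2).$$
We claim that $(u_\chi)\mapsto\prod u_\chi$ identifies this group with $(\mathbb Z/8)^\times/\{\pm1\}$.

An element $y\in\mathbb Z_2^4$ lies in $R_2$ exactly when $\sum_\chi\chi(g)y_\chi\equiv0\pmod4$ for all $g$. Its coordinates then have equal parity, so $\prod(1+2y_\chi)\equiv1\pmod 8$. Conversely, adjust signs so that $u_\chi=1+4t_\chi$. If $\prod u_\chi\equiv\pm1\pmod 8$, then $\sum t_\chi$ is even, so $2t\in R_2$. This proves the claim.

By (6), if $|K(M)|$ is odd then $c(\tau)$ is the class of $|K(M)|$ in this group of order two.

Write $G=A\rtimes G_2$, where $A$ is the odd part of $G'$ and $G_2$ is generalized quaternion. Then $G_2$ acts on $A$ through $Q=G_2/G_2'$. The module $A$ is a sum of subgroups on which $Q$ acts by signs, so (7) provides a class $\sigma$.

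Consider the quotients of $S^3$ by the binary dihedral groups of orders $|G_2|$ and $3|G_2|$. Marked by the pair $(G_2,G_2')$, they have $|K|=1$ and $|K|=3$. By (1), their classes satisfy (D), and these classes realize both values of $c$. Let $\tau_2$ be the one with $c(\tau_2)=[\,|A|\,]$.

Let $\tau=(\tau_2,\sigma)\in H_3(G)=H_3(G_2)\oplus H_3(A)^Q$. It satisfies (D) on 2-parts because $\tau_2$ does. For $H\ge G'$, restriction and transfer identify the odd parts of $H^2(H)$ and $H_1(H)$ with the $H$-invariants of $H^2(A)$ and $A$. So (D) holds on odd parts by (7).

Choose $M$ of class $\tau$ with $|K(M)|$ odd. Marked instead by $(G_2,G_2')$, it has class $\tau_2$ and kernel of order $|A|\,|K(M)|$. Hence $c(\tau_2)=[\,|A|\,]\,c(\tau)$, and $c(\tau)$ is trivial. Theorem A applies. ∎

### Part (3)

Put $A=G'$. Since $Q$ is cyclic, $A=[A,G]$. So $t-1$ is invertible on $A$, for a generator $t$ of $Q$. Thus $A$ is a $\mathbb Z[\zeta]$-module of order prime to $p$. Also $G=A\rtimes Q$ and $H_3(G)=H_3(Q)\oplus H_3(A)^Q$.

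For $H=G$, condition (D) says that the first coordinate of $\tau$ is nonzero. For $H=A$ it forces $A$ to be isomorphic to its Pontryagin dual, that is, to its complex conjugate module. Since $\mathbb Z[\zeta]/\mathfrak o$ is unramified away from $p$, this means $A\cong A^+\otimes_{\mathfrak o}\mathbb Z[\zeta]$ for some $A^+$.

Conversely, such an $A$ has an invariant nondegenerate symmetric pairing. On a summand $\mathbb Z[\zeta]/\mathfrak b\mathbb Z[\zeta]$, use $\psi(x\bar y+\bar xy)$, where $\psi$ is a character of $\mathfrak o/\mathfrak b$ whose kernel contains no nonzero ideal. By (7), condition (D) can then be satisfied. This proves the first assertion.

The ring $O$ is the fibre product $\mathbb Z\times_{\mathbb F_p}\mathfrak o$. The units $(\zeta^a-\zeta^{-a})/(\zeta-\zeta^{-1})$ of $\mathfrak o$ map onto $\mathbb F_p^\times$. So the Mayer–Vietoris sequence gives $\mathcal C(Q)=\operatorname{Pic}\mathfrak o$.

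Let $\tau$ be any class satisfying (D), and let $M$ be rational of class $\tau$. Marked by the pair $(Q,1)$, the manifold $M$ has the same class as a lens space with fundamental group $Q$. Apply Lemmas 2 and 3 to that lens space. They show that $H_1(Y)\cong A\oplus K$ is presented by a Hermitian matrix over $R$. Hence, in $\mathbb Z[\zeta]$,
$$\operatorname{Fitt}(A)\cdot\operatorname{Fitt}(K\otimes_R\mathbb Z[\zeta])=(e)\quad\text{for some }e\in\mathfrak o.$$
Extension of fractional ideals is injective. So by (6), the idele defining $c(\tau)$ has ideal $e^{-1}\operatorname{Fitt}(A^+)$ in $\mathfrak o$. Thus $c(\tau)=[\operatorname{Fitt}(A^+)]$ for every such $\tau$, and Theorem A finishes the proof. ∎

### Part (4)

We first show that $U_p$ is generated by the values of $\operatorname{Det}$ on matrices of size at most 2.

Consider a unimodular Hermitian form on $R_p^m$, with $m\ge2$. Modulo the radical, it is an orthogonal sum of forms on modules $V$ or $V\oplus V$, with $V$ simple and self-dual, and on modules $V\oplus V^\vee$, with $V$ simple and not self-dual. Each piece lifts to a projective summand on which the form is unimodular, by Nakayama's lemma. So the orthogonal decomposition lifts.

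Every simple module has even multiplicity in $(R_p/\mathrm{rad})^2$. Taking pieces of length two first, we can therefore assemble an orthogonal summand isomorphic to $R_p^2$. Its complement is free, by Krull–Schmidt.

Thus each invertible $S\in\mathcal S_m(R_p)$ has a congruent matrix $TST^*$, with $T\in GL_m(R_p)$, that is a sum of blocks of size at most 2. Since $R_p$ is semilocal, $T$ is a product of elementary matrices and a matrix $\operatorname{diag}(t,1,\dots,1)$. So $\operatorname{Det}(TT^*)=\operatorname{Det}(tt^*)$, and the claim follows.

We exhibited an explicit open subgroup of $U_p$ in §5. So for each $p$ dividing $2|Q|$, the group $U_p$ is found by a finite computation modulo a power of $p$. Ray class groups are computable, and therefore so is $\mathcal C(Q)$.

Now run through the finite group $H_3(G)$. For each $\tau$:

1. Test (D).
2. Enumerate triangulated marked manifolds until a rational one of class $\tau$ appears. Compute $K$ and test (P), which involves only the primes dividing $|K|$.
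3. Find a generating link and its matrix $\Lambda$. For each $p$ dividing $|K|$, search $\Lambda+\mathcal S_m(R)$ for an element of $\Omega_p$. Evaluate $c(\tau)$.

The searches terminate by Lemma 2 and Proposition 5. This decides whether $(G,N)$ has an exact manifold, and Lemma 1 gives the first algorithm.

A finite $\mathbb ZQ$-module $A$ is $H_1(Y)$ for a free orientation-preserving action exactly when $(G,A)$ has an exact manifold for one of the finitely many extensions $G$ of $Q$ by $A$. For the forward direction, take $G=\pi_1(Y/Q)/\pi_1(Y)'$. This gives the second algorithm. ∎

## 8. Proof of Theorem C

By induction we may take $r=n+1$. Put $N=G^{(n-1)}\ne1$, so that $M$ is exact for $(G,N)$. Let $\hat M$ be its $G$-cover. We perform surgeries that preserve exactness and make $H_1(\hat M)$ finite and nonzero.

This suffices. By Lemma 1, the new manifold has $n$-th derived quotient $G$, and the next factor of its derived series is $H_1(\hat M)$. Its class $\tau$ is unchanged, and $\tau$ determines the linking pairing of an exact manifold by (1).

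*Finiteness.* Choose a link whose lifts generate $H_1(\hat M)$. Since $K(M)=0$, its matrix for $(G,N)$ lies in $\mathcal S_m(R)$, by Lemma 3(c). By Lemma 3(a) we can make this matrix zero without changing the homotopy classes of the components.

The lifted longitudes are then null-homologous in the link exterior in $Y$. So surgery with slopes $\mu+k\ell$ leaves $H_1(Y)$ unchanged, and preserves exactness. By Lemma 2(b), applied to the pair $(G,1)$, the new $\hat M$ is a rational homology sphere for all but finitely many $k$.

*Nontriviality.* Choose $1\ne a\in N$. Start from a small unknot with framing 1, and apply Lemma 3(a) for the pair $(G,1)$. This gives a null-homotopic knot with matrix $\theta=3-a-a^{-1}\in\mathbb ZG$.

Its matrix for $(G,N)$ is the image of $\theta$ in $\mathbb ZQ$, which is 1. So surgery on this knot preserves exactness. The eigenvalues of $\theta$ on $\mathbb RG$ are at least 1 and are not all 1. Hence $\mathbb ZG/\mathbb ZG\theta$ is finite and nonzero. By Lemma 3(b), the new $H_1(\hat M)$ is finite and contains this module. ∎
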